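\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\codim}{\operatorname{codim}}
\numberwithin{equation}{section}

\title{An elementary proof of Zak's lower bound for the duality defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\raggedbottom
\begin{abstract}
Let $X\subsetneq\PP^N$ be a smooth irreducible nondegenerate complex
projective variety with duality defect $k>0$. Fedorov recently proved
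the inequality $k\ge\dim X-2\codim X+2$, announced by Zak, using quantum
cohomology. We give a short proof by classical topology. It rests on a
Poincar\'e duality for the complement of a smooth hyperplane section,
in which the pairs of points joined by a line take the place of the
diagonal. The same argument yields Zak's upper bound $k\le\codim X-1$,
and so shows that the dual variety is a hypersurface if
$\dim X\ge3\codim X-2$.
\end{abstract}

\maketitle

\section*{Introduction}

All varieties are complex. The duality defect of a smooth nondegenerate
variety $X\subsetneq\PP^N$ with dual variety $X^\vee$ is the number
$k=\codim X^\vee-1$. According to the duality defect conjecture, a
consequence of Hartshorne's conjecture on complete intersections, $k$
should vanish if $\dim X>2\codim X$.

Ein \cite{Ein} settled the conjecture in codimension two, and Jorgenson
\cite{Jorgenson} obtained partial results in codimensions three to five.
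In the theorem below, the upper bound is a consequence of Zak's theorem
on tangencies \cite[Ch.~I, Corollary~2.5]{Zak}. The lower bound was
announced by Zak \cite{Zak1991} and recently proved by Fedorov
\cite[Theorem~1]{Fedorov}. We give a new proof of the whole statement.

\begin{maintheorem}\label{thm:main}
Let $k$ be the duality defect of a smooth irreducible nondegenerate
variety $X\subsetneq\PP^N$. Then either $k=0$ or
\[
 \dim X-2\codim X+2\le k\le\codim X-1.
\]
In particular, if $\dim X\ge3\codim X-2$, then $X^\vee$ is a
hypersurface.
\end{maintheorem}

Fedorov's proof, the only earlier one that we know, depends on a theorem
of Biran and Jerby \cite{BiranJerby}: if $k>0$ and $b_2(X)=1$, the
hyperplane class is a unit in the quantum cohomology of a smooth
hyperplane section $Y$. That theorem is proved with pseudoholomorphic
sections of Hamiltonian fibrations and the Seidel representation. The
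proof below needs no symplectic topology, no quantum cohomology and no
theorem on tangencies. Apart from textbook material, it quotes only
biduality and the theorems of Lefschetz and Barth--Larsen.

The idea is as follows. Write $\dim X-k=2m$, and let $W=X\setminus Y$.
The pairs of points joined by a line of a certain family form a
subvariety of codimension $m$ in $W\times W$. Its two projections to $W$
are homotopic, because one can slide along the line. Its fibres have
intersection number $\pm1$ with a suitable $2m$-cycle. These are the two
properties of the diagonal of a closed oriented $2m$-manifold that enter
the usual proof of Poincar\'e duality, so that proof applies to $W$. If
the lower bound failed, duality and the Barth--Larsen theorem would give
$W$ the cohomology of a sphere. But the Euler characteristic of $W$
would then be divisible by $\deg X$.

This last divisibility argument is Fedorov's
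\cite[Lemma~1.2]{Fedorov}, and we reproduce it in full. The family of
lines is due to Ein \cite[\S2]{Ein}; see also \cite{IRdef}. For
$b_2(X)=1$, the resulting symmetry of the Betti numbers of $W$ is a form
of the periodicity in \cite[Corollary~B]{BiranJerby}, which has a
precursor in the work of He \cite{He}. The argument with the diagonal
class is modelled on \cite[\S11]{MS} and \cite[Ch.~6]{Spanier}. The use
of an intersection number in a transverse slice is in the spirit of
de~Cataldo and Migliorini \cite{dCM}. We do not revisit the further
results of \cite{Fedorov}, on codimension at most five and on smooth
dual varieties.

Section~\ref{sec:lines} constructs the $2m$-cycle.
Section~\ref{sec:defect} establishes the duality and deduces
Theorem~\ref{thm:main}.

\subsection*{Notation and conventions}

From now on, $X$ is as in Theorem~\ref{thm:main} and $k>0$. Its
dimension, codimension, degree, hyperplane class and normal bundle are
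denoted by $n$, $c$, $d$, $h$ and $\mathcal N$.

We use the same letter for a point $\xi\in(\PP^N)^\vee$ and for a linear
form representing it. We put $Y_\xi=X\cap\{\xi=0\}$, and write $L_\xi$
for the contact locus, the set of points at which $\xi$ is tangent to
$X$. We fix a smooth hyperplane section $Y$ and call
$W=X\setminus Y\subset\CC^N$ the affine part of $X$.

Homology and cohomology have integer coefficients. The cohomology class
of a closed subvariety $V$ of a smooth variety is denoted by $[V]$. The
projections of $X\times X$ and of $W\times W$ are denoted by $p_1,p_2$.

\section{Lines on dual defective varieties}\label{sec:lines}

\subsection{Pairs of points joined by a line}\label{subsec:gamma}

Let $D$ be the smooth locus of $X^\vee$. The conormal variety
$\{(x,\xi):x\in L_\xi\}$ is a projective bundle over $X$. The biduality
theorem \cite[Ch.~1]{Tevelev} says that it is also the conormal variety
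of $X^\vee$. Hence it restricts to a Zariski locally trivial
$\PP^k$-bundle over $D$. For $\xi\in D$, the locus $L_\xi$ is a
$k$-plane, and the hyperplanes containing it form the embedded tangent
space of $X^\vee$ at $\xi$. We recall two consequences.

\begin{lemma}[Ein {\cite[\S2]{Ein}}]\label{lem:ein}
Let $\xi\in D$ and $L=L_\xi$.
\begin{enumerate}
\item At each point of $L$, the Hessian of a local equation of $Y_\xi$
in $X$ is nondegenerate on the normal space to $L$.
\item We have $n-k=2m$ for an integer $m\ge1$, and
$N_{\ell/X}\simeq\OO^{m}\oplus\OO(1)^{m+k-1}$ for every line
$\ell\subset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local equation and its partial derivatives cut out the fibre of the
conormal variety over $\xi$, which is the reduced scheme $L$. The kernel
of the Hessian is therefore the tangent space of $L$. This proves (1)
and gives $N_{L/X}\simeq N_{L/X}^*(1)$. Thus the splitting type of
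$N_{L/X}|_\ell$ is invariant under $a\mapsto1-a$. Its entries are at
most $1$, since $N_{L/X}\subset N_{L/\PP^N}=\OO(1)^{N-k}$. Hence
$N_{L/X}|_\ell\simeq\OO^m\oplus\OO(1)^m$, with $m\ge1$ because $X$ is
not linear. Finally, $N_{\ell/X}$ is an extension of this bundle by
$N_{\ell/L}=\OO(1)^{k-1}$, and every such extension splits.
\end{proof}

The lines contained in the planes $L_\xi$, $\xi\in D$, form an
irreducible family. By Lemma~\ref{lem:ein}(2), the scheme of lines on
$X$ is smooth of dimension $3m+2k-2$ at each of them. So they all lie on
one irreducible component $\mathcal F$, of that dimension. Put
\[
 \Gamma=\{(x,y)\in X\times X:\ x,y\in\ell\text{ for some }
 \ell\in\mathcal F\},\qquad C_x=\{y:(x,y)\in\Gamma\}.
\]
Then $\Gamma$ is closed and irreducible of dimension $3m+2k=2n-m$. Off
the diagonal, it is the preimage of $\mathcal F$ under the submersion
that sends two distinct points of $\PP^N$ to the line through them.
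Hence
\begin{equation}\label{eq:smooth}
 \Gamma\text{ is smooth at }(x,y)\text{ if $x,y$ are distinct points
 of }L_\xi\text{ and }\xi\in D.
\end{equation}

The planes $L_\xi$, $\xi\in D$, cover a dense subset of $X$, so
$p_1:\Gamma\to X$ is surjective. By generic smoothness, there is a dense
open subset $X^\circ\subset X$ such that, for $x\in X^\circ$, the fibre
$C_x$ has pure dimension $m+k$, the smooth points of $\Gamma$ are dense
in this fibre, and $p_1|_\Gamma$ is a submersion at each of them.
Therefore the class
\[
 \gamma=[\Gamma]|_{\{x\}\times X}\in H^{2m}(X),
\]
which does not depend on $x$, equals $[C_x]$ for every $x\in X^\circ$.

\subsection{A self-intersection number}

The next lemma extends the familiar fact that, on a fibred surface, each
component of a fibre formed by two smooth curves crossing once has
self-intersection $-1$.

\begin{lemma}\label{lem:self}
Let $g$ be a holomorphic function on a complex manifold $T$ of dimension
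$2r$, and let $C\subset g^{-1}(0)$ be a compact analytic subset of pure
dimension $r$. Suppose that $g$ has exactly one critical point $o$ on
$C$, that this critical point is nondegenerate, and that $C$ is smooth
at $o$. Then $C\cdot C=\pm1$ in $T$.
\end{lemma}

\begin{proof}
Let $\varphi_\tau$ be the gradient flow of $\operatorname{Re}g$ for some
Riemannian metric, and take $\tau>0$ small. The flow fixes $o$, and
$\operatorname{Re}g>0$ on $\varphi_\tau(C\setminus\{o\})$. So the
homologous cycles $C$ and $\varphi_\tau(C)$ meet only at $o$, and it
suffices to check that they are transverse there.

Write the Hessian of $\operatorname{Re}g$ at $o$ as
$Q(v)=\langle Av,v\rangle$, with $A$ symmetric and invertible. Then $Q$
vanishes on $T_oC$, and $d_o\varphi_\tau=e^{\tau A}$. For $v\ne0$ we
have $\frac{d}{d\tau}Q(e^{\tau A}v)=2|Ae^{\tau A}v|^2>0$. Thus $Q$ is
positive definite on $e^{\tau A}T_oC$, and this space meets $T_oC$ only
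in $0$.
\end{proof}

\subsection{A cycle in the affine part}

\begin{proposition}\label{prop:cycle}
There is a class $\sigma\in H_{2m}(W)$ such that
$\langle\gamma|_W,\sigma\rangle=\pm1$.
\end{proposition}

\begin{proof}
Let $\mathcal H=\{(y,\xi):y\in Y_\xi\}\subset X\times(\PP^N)^\vee$ be
the universal hyperplane section. Choose a local section of the conormal
variety over $D$, that is, a dense open subset $D'\subset D$ and a
morphism $s:D'\to X$ with $s(\xi)\in L_\xi$. The conormal variety is
irreducible and maps onto $X$, so we may arrange that
$s(D')\subset X^\circ$. Every line on $X$ through $s(\xi)$ lies in the
embedded tangent space at that point, whence $C_{s(\xi)}\subset Y_\xi$.
Let $Z\subset\mathcal H$ be the closure of
\[
 \{(y,\xi):\xi\in D',\ y\in C_{s(\xi)}\}\simeq D'\times_X\Gamma .
\]
It lies over $X^\vee$ and has pure codimension $m+k$ in $\mathcal H$.

Since $\mathcal H$ is a projective bundle over $X$, its cohomology is
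generated over $H^*(X)$ by the hyperplane class of $(\PP^N)^\vee$. That
class vanishes on every fibre $Y_\xi=Y_\xi\times\{\xi\}$. Hence there is
a class $\alpha\in H^{2(m+k)}(X)$ such that
\[
 \alpha|_{Y_\xi}=[Z]|_{Y_\xi}\qquad\text{for all }\xi\in(\PP^N)^\vee.
\]
As $Z$ does not meet the smooth fibres, $\alpha|_Y=0$. So $\alpha$ lifts
to $H^{2(m+k)}(X,Y)\simeq H_{2m}(W)$. Let $\sigma$ be such a lift. Fix
$\xi\in D'$, and put $x=s(\xi)$, $L=L_\xi$ and $C=C_x\subset Y_\xi$.
Then
\begin{equation}\label{eq:pairing}
 \langle\gamma|_W,\sigma\rangle=\int_C\alpha=\int_{C\times\{\xi\}}[Z].
\end{equation}

We compute this number in a slice transverse to $X^\vee$. Since $k>0$,
there is a point $y_0\in L\setminus\{x\}$. It lies on $C$, and it is a
smooth point of $C$ by \eqref{eq:smooth} and the choice of $X^\circ$.
Take linear forms $\eta_0,\dots,\eta_k$ that restrict to homogeneous
coordinates on $L$ in which $y_0=[1:0:\dots:0]$. For $t$ in a small ball
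$S\subset\CC^{k+1}$ around $0$, the hyperplanes $\xi+\sum t_i\eta_i$
form a slice that meets $X^\vee$ only at $\xi$. It does so
transversally, because the $\eta_i$ are independent modulo the forms
vanishing on $L$. The preimage of the slice in $\mathcal H$ is
\[
 T=\Bigl\{(y,t)\in X\times S:\ \xi(y)+\sum_{i=0}^kt_i\eta_i(y)=0\Bigr\}.
\]
At a point $(y,0)$, the differential of this equation is
\begin{equation}\label{eq:differential}
 d_y(\xi|_X)+\sum_{i=0}^k\eta_i(y)\,dt_i .
\end{equation}
It is never zero, and the fibres with $t\ne0$ are smooth. So $T$ is a
manifold of dimension $n+k=2(m+k)$. We have $Z\cap T=C\times\{0\}$. This
intersection is transverse at a general point of each component of $C$,
because $Z\to X^\vee$ is a submersion there, by the choice of $X^\circ$.
Thus \eqref{eq:pairing} is the self-intersection number of $C$ in $T$.

We apply Lemma~\ref{lem:self} to the function $g=t_0$, which vanishes on
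$C$. A point $(y,0)\in T$ is critical for $g$ exactly when
\eqref{eq:differential} is proportional to $dt_0$. This means that
$y\in L$ and $\eta_1(y)=\dots=\eta_k(y)=0$, that is, $y=y_0$. Near
$y_0$, complete the functions $w_i=\eta_i/\eta_0$, $1\le i\le k$, to
coordinates on $X$ by functions $z_1,\dots,z_{2m}$ that vanish on $L$.
Then $z$, $w$ and $t_1,\dots,t_k$ are coordinates on $T$ at $(y_0,0)$,
and
\[
 -g=\frac{\xi}{\eta_0}+\sum_{i=1}^kt_iw_i
   =q(z)+\sum_{i=1}^kt_iw_i+(\text{terms of order}\ge3),
\]
where the quadratic form $q$ is nondegenerate by
Lemma~\ref{lem:ein}(1). So the critical point is nondegenerate, and
$C\cdot C=\pm1$.
\end{proof}

\section{Bounds for the duality defect}\label{sec:defect}

\subsection{Poincar\'e duality for the affine part}

\begin{proposition}\label{prop:duality}
Let $\sigma$ be as in Proposition~\ref{prop:cycle}. For every $j$, the
map
\[
 H^j(W)\longrightarrow H_{2m-j}(W),\qquad a\longmapsto a\frown\sigma,
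\]
is injective.
\end{proposition}

\begin{proof}
Put $\Gamma_W=\Gamma\cap(W\times W)$ and
$u=[\Gamma_W]\in H^{2m}(W\times W)$. If $(x,y)\in\Gamma_W$, then the
segment from $x$ to $y$ in $\CC^N$ lies on a line of $X$, and hence in
$W$. So $p_1,p_2:\Gamma_W\to W$ are homotopic, and $p_1^*a$ and $p_2^*a$
have the same restriction to $\Gamma_W$. The projection formula gives
\[
 p_1^*a\smile u=p_2^*a\smile u .
\]
Take the slant product of both sides with $\sigma$, that is, integrate
over $\sigma$ in the second factor. By the standard rules for this
product \cite[Ch.~6, \S1]{Spanier}, we get
\[
 a\smile(u/\sigma)=\pm\,u/(a\frown\sigma).
\]
The class $u/\sigma\in H^0(W)$ is the constant
$\langle\gamma|_W,\sigma\rangle=\pm1$. Thus
$a=\pm\,u/(a\frown\sigma)$, and $a$ vanishes if $a\frown\sigma$ does.
\end{proof}

\begin{remark}
Only injectivity is used below, but the map is an isomorphism. Indeed,
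the proof works with coefficients in any field, where injectivity in all
degrees forces bijectivity. The statement over $\ZZ$ follows.
\end{remark}

\subsection{Completion of the proof}

The Barth--Larsen theorem \cite{Larsen} states that the restriction map
$H^j(\PP^N)\to H^j(X)$ is an isomorphism for $j\le n-c$. The Lefschetz
hyperplane theorem states that $H^i(X)\to H^i(Y)$ is an isomorphism for
$i\le n-2$. By the latter, for $j\le n-1$ the Gysin sequence of
$Y\subset X$ takes the form
\begin{equation}\label{eq:gysin}
 H^{j-2}(X)\xrightarrow{\ h\ }H^j(X)\longrightarrow H^j(W)
 \longrightarrow H^{j-1}(X)\xrightarrow{\ h\ }H^{j+1}(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $h|_W=0$ and $m\ge1$, whereas $\gamma|_W\ne0$ by
Proposition~\ref{prop:cycle}. So $\gamma\notin\ZZ h^m$, and the
Barth--Larsen theorem forces $n-k=2m>n-c$. This is the upper bound
$k\le c-1$. In particular, $c\ge2$. As $X$ is nondegenerate,
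$d\ge c+1\ge3$.

The lower bound is equivalent to $m\le c-1$. Suppose instead that
$m\ge c$. Then $n-c\ge m+1$, so the Barth--Larsen theorem and
\eqref{eq:gysin} give $H^j(W)=0$ for $0<j\le m$. By the universal
coefficient theorem, $H_i(W)=0$ for $0<i<m$. Now
Proposition~\ref{prop:duality} shows that $H^j(W)=0$ for all $j>m$ other
than $2m$. It also embeds $H^{2m}(W)$, which contains $\gamma|_W\ne0$,
in $H_0(W)=\ZZ$. Hence $W$ has the cohomology of $S^{2m}$, and its Euler
characteristic is $\chi(W)=2$.

We conclude as in \cite[Lemma~1.2]{Fedorov}. Since $H^j(W)=0$ for
$0<j<2m$, sequence \eqref{eq:gysin} and induction give
$H^{2j}(X)=\ZZ h^j$ for $j<m$. As $c\le m$, it follows that
$c_j(\mathcal N)\in\ZZ h^j$ for $j<c$. Moreover,
$c_c(\mathcal N)=[X]|_X=dh^c$. Thus the total Chern class
$c(\mathcal N)$ and its inverse are polynomials in $h$ with integer
coefficients. From $c(T_X)=(1+h)^{N+1}c(\mathcal N)^{-1}$ and
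$c(T_Y)=\bigl(c(T_X)(1+h)^{-1}\bigr)|_Y$ we obtain
\[
 2=\chi(X)-\chi(Y)=\int_X\Bigl(1-\frac{h}{1+h}\Bigr)c(T_X)
 =\int_X(1+h)^Nc(\mathcal N)^{-1}.
\]
The right-hand side is an integer multiple of $\int_Xh^n=d\ge3$, a
contradiction. This proves the lower bound.

Together, the two bounds give $n=2m+k\le3c-3$ whenever $k>0$, which is
the last assertion of the theorem.
\end{proof}

\end{document}
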